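\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}

\title{A combinatorial simplex algorithm which solves\\
mean payoff games in strongly polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allamigeon, Benchimol, Gaubert and Joswig proved that a combinatorial pivoting
rule which is strongly polynomial for real linear programs would also solve
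tropical linear programs, and mean payoff games, in strongly polynomial time. As
the polynomial Hirsch conjecture is false, no rule meets this hypothesis. We
remove it. We give a rule, computable in polynomial time, which sees only the
signs of the entries of the program and the signs of the reduced costs at the
bases it visits. Every tropical linear program has an auxiliary program of
linear size on which this rule makes polynomially many pivots, from every
feasible basis. With the signs of all minors, a shortest path can be followed.
We also show that a non-degenerate tropical maximization problem with $m$
constraints, positive constant terms and positive objective is solved, without
reformulation, in strongly polynomial time and at most $m$ pivots. This bound is
sharp, and it fails over the reals. Our rules use the recent price search of
OpenAI as a subroutine.
\end{abstract}

\section{Introduction}

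This paper shows that the simplex method, driven by a combinatorial pivoting
rule, solves mean payoff games in strongly polynomial time. A rule is
\emph{combinatorial}, in the sense of Allamigeon, Benchimol, Gaubert and
Joswig~\cite{ABGJ}, if it reads a linear program only through the signs of the
minors of its matrix. The main theorem of~\cite{ABGJ} is conditional. It assumes
an efficiently computable combinatorial rule which is strongly polynomial on all
non-degenerate real linear programs. The tropical simplex method with that rule,
run on suitable auxiliary programs, then solves all tropical linear programs in
strongly polynomial time. We obtain such an algorithm with no hypothesis, and
our rule sees much less than the signs of all minors.

The situation changed at both ends of that implication in 2026. The polynomial
Hirsch conjecture was disproved~\cite{Hirsch}, so that no rule satisfies the
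hypothesis. On the other hand, following the quasi-polynomial algorithms
of~\cite{Quasi,SF}, OpenAI~\cite{OpenAI} derived strongly polynomial algorithms
for linear programming and for mean payoff games from a recursive \emph{price
search}; see~\cite{Fearnley} for an exposition. Building on work of Hajiaghayi
and Mittal, Comin~\cite{Comin} gives the bound $O(m+n^{58.70})$ for games with
$n$ nodes and $m$ arcs. These algorithms do not pivot along edges, and they
compute with the payments. They leave open whether a combinatorial simplex
algorithm can do the same job. Earlier extensions of~\cite{ABGJ} treat the
shadow-vertex rule on random games~\cite{ABG} and abstract tropical
programs~\cite{Loho}, without a polynomial worst-case bound. For rules with
little information the evidence has been negative. Large classes of rules which
rank the improving steps are superpolynomial~\cite{DLMM}, and so is every
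algorithm for finding the sink of an acyclic unique sink orientation~\cite{USO}.

Our main result is Theorem~\ref{th:main}, with Corollary~\ref{cor:main}. Consider
an arbitrary tropical linear program with $n$ variables and size $\ell$, over any
totally ordered abelian group. We attach to it an auxiliary program of size
$O(\ell)$, whose entries are those of the input, up to sign, and symbolic
constants. We then give a rule which sees only the signs of the entries and, at
each visited basis, the set of improving edges. It takes polynomial time per
step, and it reaches the optimum from \emph{every} feasible basis in
$O(n\ell^3\log\ell)$ pivots. A second rule, which may ask for the sign of any
minor as in~\cite{ABGJ}, follows a shortest path. It has solved the original
program after at most $n+1$ pivots.

Our second result, Theorem~\ref{th:origin}, needs no auxiliary program. It
concerns non-degenerate tropical maximization problems with $m$ constraints
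whose constant terms and objective coefficients are positive. We show that a
strongly polynomial pivoting rule leads from the origin to the optimal basis in
at most $m$ pivots. This rule does use the values of the entries. The result
cannot be obtained by transfer from the reals, where it would imply the Hirsch
conjecture.

The idea behind the main theorem is that the rule invents the payments it cannot
see. It solves the game with the invented payments and walks towards that
solution. Either it arrives, or it observes a sign which refutes its guess. We
design the auxiliary program so that every refutation is a \emph{linear}
inequality on the true payments. The ellipsoid method then bounds the number of
guesses, as in the work of Maass and Tur\'an on learning halfspaces~\cite{MT}.
The invented games are solved by the algorithm of~\cite{OpenAI}. Thus we give
neither a new proof that mean payoff games are in~P nor a faster algorithm for
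them. Our auxiliary program is closely related to the linear programs of
Schewe~\cite{Schewe} and to the strategy improvement method of Bj\"orklund and
Vorobyov~\cite{BV}. It is a Leontief system, and the existence of short paths in
such systems goes back to Grinold~\cite{Grinold}. The nearest classical relative
of our second result is the construction by Kaibel and Kukharenko of extensions
of polytopes with linear diameter~\cite{KK}.

\section{Preliminaries}

\subsection{Tropical matrices and linear programs}

Let $G$ be a totally ordered abelian group. The semiring
$\T(G)=G\cup\{-\infty\}$ has the operations $\oplus=\max$ and $\odot=+$. A
\emph{signed} tropical number is $-\infty$, a \emph{positive} number $a$, or a
\emph{negative} number $\ominus a$, where $a\in G$. The last two are
\emph{finite} and have \emph{modulus} $a$, denoted by $|\cdot|$. For a signed
matrix $A$, the matrix $A^+$ (resp.\ $A^-$) keeps the moduli of the positive
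(resp.\ negative) entries and is $-\infty$ elsewhere. For a signed $m\times n$
matrix $A$, a signed vector $b$ and $c\in\T(G)^n$, the program $\LP(A,b,c)$ is
\[
\text{minimize } c^\top\odot x \quad\text{subject to}\quad
A^+\odot x\oplus b^+\ge A^-\odot x\oplus b^-,\quad x\in\T(G)^n .
\]
Its \emph{size} $\ell$ is $m+n$ plus the number of finite entries of $(A\ b)$.

The weight of a permutation in a square signed matrix is the sum of the moduli of
the entries it selects. A matrix is \emph{tropically generic} if each square
submatrix having a permutation of finite weight has a unique permutation of
maximal weight. The program is \emph{non-degenerate} if
$M=\bigl(\begin{smallmatrix}A&b\\c^\top&-\infty\end{smallmatrix}\bigr)$ is
tropically generic. We call a vector $w\in G^E$ \emph{generic} if
$\ip{a}{w}\ne0$ for all non-zero $a\in\{0,\pm1\}^E$.

\subsection{Hahn series and pivoting strategies}

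Let $\K$ be the ordered field of real Hahn series $\sum x_\alpha t^\alpha$ with
exponents in $G$. We take $t$ to be large. So the valuation $\val$ of a series is
its largest exponent, and its sign is that of its leading term. We write
$x\sim y$ if $x$ and $y$ have the same leading term, and $x=o(y)$ if
$\val x<\val y$. On non-negative series, $\val$ turns sums into maxima.

The \emph{lift} of a signed matrix, written in bold, is obtained by replacing
$a$, $\ominus a$, $-\infty$ with $t^a$, $-t^a$, $0$. If $M$ is tropically
generic, the leading term of a non-zero minor of $\bm M$ has the form
$\pm t^\alpha$ and comes from the optimal permutation. The Hungarian method finds
it with polynomially many additions, subtractions and comparisons in $G$.

The lifted program has objective $\bm c^\top x$ and variables $z=(x,s)\ge0$, where
$s=\bm Ax+\bm b$. A \emph{basis} is a set of $m$ variables whose columns in
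$(-\bm A\ \,I)$ are independent. (In~\cite{ABGJ} the word denotes the
complementary set of tight inequalities.) Up to sign, the values of the basic
variables and the reduced costs are quotients of minors of $\bm M$. Hence the
signs of the minors determine the feasible bases and, at each of them, the
\emph{improving} non-basic variables. In the programs on which we pivot, the basic
variables of a feasible basis are all positive. An improving variable therefore
determines the next basis, which is found by testing $m$ candidates. This
procedure is the \emph{tropical simplex method}~\cite{Tropicalizing}. As
in~\cite[\S2.2]{ABG}, basic points may have coordinates $-\infty$.

A \emph{combinatorial pivoting strategy} receives the bases $B_1,\dots,B_k$
visited so far, may call an oracle $\Omega$ for the sign of any minor of $\bm M$,
and returns an improving variable at $B_k$. We call it \emph{efficient} if it runs
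in time polynomial in $m$, $n$ and $k$ on a Turing machine with oracle $\Omega$.
This implies the two conditions placed on the strategy in the main theorem
of~\cite{ABGJ}. We call it \emph{local} if it uses only the signs of the entries
of $\bm M$ and the signs of the reduced costs at $B_1,\dots,B_k$.

\subsection{Mean payoff games and the price search}

A mean payoff game is given by two matrices $A,B\in\T(\R)^{m\times n}$. From a
state $j\in[n]$, Player Min moves to some $i\in[m]$ with $A_{ij}$ finite and
receives $A_{ij}$. Player Max then moves to some $k\in[n]$ with $B_{ik}$ finite
and receives $B_{ik}$, and so on. A move is always available. A state is
\emph{winning} if, from there, Max can secure a non-negative long-run average
payoff. We rely on three results.

\begin{theorem}[\cite{AGG}]\label{th:agg}
The state $j$ is winning if and only if the system $A\odot x\le B\odot x$,
$x_j\ge0$ has a solution. Conversely, the feasibility of a system of tropical
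affine inequalities reduces in polynomial time to solving a mean payoff game.
\end{theorem}

\begin{theorem}[{\cite[Theorem~11]{OpenAI}, see also \cite[Theorem~1]{Comin}}]
\label{th:mpg}
Mean payoff games with integer payments can be solved in polynomial time.
\end{theorem}

\begin{theorem}[{Price search \cite[Theorem~2]{OpenAI}, as formulated in
\cite[\S4]{Comin}}]\label{th:price}
Given integers $d,R\ge1$, there is a deterministic algorithm, polynomial in $d$
and $\log R$, which submits vectors $p\in\Q^d$, receives for each an answer in
$\{\pm1\}^d$, and returns a vector $p^*$ with the following property. Let
$S\subset[d]\times\{\pm1\}$, and let $a_{k,h}\in[-R,R]$ be integers, for
$(k,h)\in S$. Suppose that, for each submitted $p$ and each $(k,h)\in S$
maximizing $a_{k,h}-hp_k$, the answer has $k$-th entry $h$. Then
$hp^*_k\ge a_{k,h}$ for all $(k,h)\in S$.
\end{theorem}

\section{Short paths for the tropical simplex method}

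\subsection{Non-degenerate programs with a feasible origin}\label{sec:origin}

In this subsection the program is non-degenerate, all entries of $b$ and $c$ are
finite, and the objective is \emph{maximized}. Given a basis, let $U$ be the
inverse of the corresponding submatrix of $(-\bm A\ \,I)$. A basic variable has
the value
\begin{equation}\label{eq:source}
z_k=\sum_{i=1}^m U_{ki}\bm b_i .
\end{equation}

\begin{lemma}\label{le:source}
Exactly one term of~\eqref{eq:source} is non-zero and of maximal valuation. In
particular $z_k\ne0$. Similarly, no non-basic variable has reduced cost zero.
\end{lemma}

\begin{proof}
Up to a common non-zero factor, \eqref{eq:source} is the expansion of a minor of
$\bm M$ along the column $\bm b$. Some $U_{ki}$ is non-zero, so this minor has a
permutation of finite weight. Its unique optimal permutation contributes to one
term, and all other terms have smaller valuation. For the reduced costs, expand
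along the row $\bm c^\top$.
\end{proof}

The index $i$ of the dominant term in~\eqref{eq:source} is the \emph{source} of
$z_k$.

\begin{proposition}\label{pr:path}
If all entries of $b$ and $c$ are positive, every vertex of the lifted polyhedron
is reached from the origin by a path of at most $m$ edges along which
$\bm c^\top x$ strictly increases.
\end{proposition}

\begin{proof}
We build the path backwards. Call a row $i$ \emph{settled} at a vertex if
$s_i\sim\bm b_i$ there. When $s_i$ is basic, the $i$-th term of its
expansion~\eqref{eq:source} is $\bm b_i$, and the $i$-th term vanishes for all
other basic variables. So, by Lemma~\ref{le:source}, row $i$ is settled if and
only if $s_i$ is basic with source $i$.

Consider a vertex other than the origin. Choose $j$ maximizing
$\val(\bm c_jx_j)$, and let $i$ be the source of the basic variable $x_j$. By the
preceding observation, $s_i$ is non-basic. Raising $s_i$ to $\theta\bm b_i$
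changes each basic variable $z_k$ into $(1-\theta\eta_k)z_k$, where
$\eta_k=U_{ki}\bm b_i/z_k$. We have $\eta_k\sim1$ if $z_k$ has source $i$, and
$\eta_k=o(1)$ otherwise. The first case occurs, so the edge ends at
$\theta=1/\max_k\eta_k\sim1$.

At the new vertex, the variables which had source $i$ have a strictly smaller
valuation. The other formerly basic variables keep their leading terms, and
$s_i\sim\bm b_i$. Hence the settled rows remain settled, and row $i$ joins them.
Moreover, no term of $\bm c^\top x$ has increased its leading term, and one term
of maximal valuation has lost it. So the objective has strictly decreased. As
there are $m$ rows, the origin is reached within $m$ steps.
\end{proof}

To follow this path we must know its end. This is more than the tropical optimal
value, which may be attained at many vertices. We adapt the rescaling idea of the
linear programming algorithm of~\cite{OpenAI}, so that only leading terms of
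minors of $\bm M$ are needed. The cone below is a homogeneous self-dual system in
the manner of Goldman and Tucker~\cite{GT}.

\begin{proposition}\label{pr:basis}
If the moduli are integers and the lifted program has an optimum, then its
optimal basis can be computed in polynomial time.
\end{proposition}

\begin{proof}
Let $B^*$ be the optimal basis and $z^*$ the optimal point. On the solutions of
$s=\bm Ax+\bm b$, the objective equals a constant minus $\ip{q^*}{z}$, for a
vector $q^*\ge0$ which vanishes on $B^*$. By Lemma~\ref{le:source}, $z^*_k>0$ for
$k\in B^*$ and $q^*_k>0$ for $k\notin B^*$. Let $W$ bound the absolute values of
the moduli, and put $R_0=2(m+1)W+1$. Let $S$ consist of the pairs $(k,1)$ with
$k\in B^*$ and $(k,-1)$ with $k\notin B^*$, and set
\[
a_{k,1}=R_0+\val z^*_k,\qquad a_{k,-1}=R_0+\val q^*_k .
\]
These integers lie in $[1,2R_0]$. If we answer the queries as
Theorem~\ref{th:price} requires, then $B^*=\{k\mid p^*_k>0\}$.

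Let $p$ be a query. Allow rational exponents, and replace $z_k$ by $t^{-p_k}z_k$
and $q^*_k$ by $t^{p_k}q^*_k$. The maximizing pairs in $S$ now correspond to the
entries of $(z^*,q^*)$ of largest valuation, say $\rho^*$. By solving an
assignment problem, find a basis $B$, feasible or not, whose rescaled determinant
has maximal valuation. Let $N$ be its complement. Write the constraints as
$z_B=\beta+Tz_N$, and the objective as a constant minus $\ip{\gamma}{z_N}$.
Comparing the two expressions of the objective, and using $\ip{q^*}{z^*}=0$, we
get
\begin{equation}\label{eq:opt}
z^*_B=\beta+Tz^*_N,\qquad q^*_N=\gamma-T^\top q^*_B,\qquad
\ip{\beta}{q^*_B}+\ip{\gamma}{z^*_N}=0 .
\end{equation}
By Cramer's rule and the choice of $B$, the entries of $T$ have valuation at most
$0$. So the largest valuation $\rho$ of an entry of $(\beta,\gamma)$ is at most
$\rho^*$. Let $\bar T$ be the coefficient of $t^0$ in $T$, and let
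$\bar\beta,\bar\gamma$ be the coefficients of $t^\rho$ in $\beta,\gamma$. Their
entries lie in $\{0,\pm1\}$ and are obtained from leading terms of minors. Let
$\mathcal C$ be the cone of real vectors $(z,q,\kappa)\ge0$ such that
\[
z_B=\kappa\bar\beta+\bar Tz_N,\qquad q_N=\kappa\bar\gamma-\bar T^\top q_B,\qquad
\ip{\bar\beta}{q_B}+\ip{\bar\gamma}{z_N}=0 .
\]
We answer $1$ at $k$ if some point of $\mathcal C$ has $z_k>0$, and $-1$
otherwise. This is ordinary linear programming with coefficients in $\{0,\pm1\}$.

On $\mathcal C$ we have
$\ip{q}{z}=\kappa(\ip{\bar\beta}{q_B}+\ip{\bar\gamma}{z_N})=0$. Since $\mathcal C$
is closed under sums, it cannot contain both a point with $z_k>0$ and a point
with $q_k>0$. Let $\bar z,\bar q$ be the coefficients of $t^{\rho^*}$ in
$z^*,q^*$. Put $\kappa=1$ if $\rho=\rho^*$, and $\kappa=0$ otherwise. Take the
coefficient of $t^{\rho^*}$ in the first two equations of~\eqref{eq:opt}, and that
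of $t^{\rho+\rho^*}$ in the third. This gives
$(\bar z,\bar q,\kappa)\in\mathcal C$. A maximizing pair $(k,1)$ has $\bar z_k>0$,
and a maximizing pair $(k,-1)$ has $\bar q_k>0$. Both receive the required
answer.
\end{proof}

\begin{theorem}\label{th:origin}
Consider the non-degenerate tropical maximization problems with rational moduli
in which all entries of $b$ and $c$ are positive and the feasible set is bounded
above. There is a pivoting rule with which the tropical simplex method, started
at the origin, solves each of them in at most $m$ pivots and in strongly
polynomial time.
\end{theorem}

\begin{proof}
The lifted polyhedron is non-empty, and it is bounded since $\val$ maps it into
the tropical one. The algorithm of Frank and Tardos~\cite{FT} replaces the moduli,
in strongly polynomial time, by integers whose length is polynomial in $m$ and
$n$. It preserves the sign of each of their combinations with coefficients in
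$\{0,\pm1\}$. Hence it preserves the optimal permutations, the signs of all
minors, and the directed graph of feasible bases. Compute the optimal basis by
Proposition~\ref{pr:basis}, then the path of Proposition~\ref{pr:path}, which only
requires leading terms of minors. The rule follows this path.
\end{proof}

\begin{remark}
The bound $m$ is attained by the constraints $x_j\le0$, $j\in[m]$, with $c_j=j$.
The analogue of Proposition~\ref{pr:path} over $\R$ is false. Indeed, let $u\ne v$
be vertices of a simple $n$-polytope with $m+n$ facets. Let $g_u$ and $g_v$ be the
sums of the slacks of the facets through $u$ and through $v$. Divide all slacks by
$g_u+g_v$, which is a projective transformation, and use those of the facets
through $u$ as coordinates. The other $m$ constraints then have positive constant
terms, $u$ is the origin, and $v$ is the unique maximizer of $\sum_jx_j$. So a
bound for such real programs bounds the diameter of all simple polytopes, and the
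bound $m$ would contradict~\cite{Santos}.
\end{remark}

\subsection{Arenas and their flow programs}

An \emph{arena} $\Gamma$ is a digraph on $V\cup\{\bot\}$, with arc set $E$ and
without loops or parallel arcs. No arc leaves the sink $\bot$. Each node of $V$ is
either a \emph{Min node}, with at least one outgoing arc, or a \emph{Max node},
with exactly two. A \emph{policy} $\tau$ selects one outgoing arc at each Min
node. The graph $\Gamma_\tau$ consists of these arcs and of all arcs leaving Max
nodes. We require that $\bot$ be reachable from every node in every $\Gamma_\tau$.

Let $H$ be a totally ordered abelian group, and let $w\in H^E$ be generic. A
policy is \emph{admissible} if all cycles of $\Gamma_\tau$ have negative weight.
We then write $x^\tau_v$ for the maximal weight of a path from $v$ to $\bot$ in
$\Gamma_\tau$. An arc $e=(v,u)$ leaving a Min node is \emph{improving} if
$w_e+x^\tau_u<x^\tau_v$. A \emph{subsolution} is a vector $y$ over $\T(H)$ with
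$y_\bot=0$ and
\[
y_v\le\min_{e=(v,u)}(w_e+y_u)\ \text{ at Min nodes},\qquad
y_v\le\max_{e=(v,u)}(w_e+y_u)\ \text{ at Max nodes}.
\]

Let $\tau$ be admissible. Choose at each $v\in V$ an arc $e=(v,u)$ of
$\Gamma_\tau$ with $x^\tau_v=w_e+x^\tau_u$. A cycle of such arcs would have weight
zero, so they form a tree $T_\tau$ directed towards $\bot$. For an arc
$e=(v,u)\notin T_\tau$, let $a^e$ be the incidence vector of $e$, plus that of the
tree path from $u$, minus that of the tree path from $v$. Then
$a^e\in\{0,\pm1\}^E$, and
\begin{equation}\label{eq:reduced}
w_e+x^\tau_u-x^\tau_v=\ip{a^e}{w}\ne0 .
\end{equation}
In particular, $T_\tau$ is unique.

An \emph{action} at a Min node is one of its outgoing arcs. The only action at a
Max node is the pair of its outgoing arcs. For an action $\alpha$ at $v$, put
$P_{\alpha u}=t^{w_e}$ if $\alpha$ contains the arc $e=(v,u)$, and $P_{\alpha u}=0$
otherwise. Given $\mu\in H^V$, the \emph{flow program} is
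\begin{equation}\label{eq:flow}
\text{minimize }\sum_\alpha P_{\alpha\bot}f_\alpha\quad\text{subject to}\quad
\sum_{\alpha\text{ at }v}f_\alpha\ \ge\ t^{\mu_v}+\sum_\alpha P_{\alpha v}f_\alpha
\quad(v\in V),\qquad f\ge0 .
\end{equation}
It is the lift of a tropical linear program over $\T(H)$. This program is
non-degenerate if the vector $(w,\mu)$ is generic. Indeed, each $w_e$ and each
$\mu_v$ is the modulus of exactly one entry. The remaining finite entries have
modulus $0$, and there is at most one of them in each column. So the weights of
two distinct permutations, if finite, differ by a non-trivial combination of
$(w,\mu)$ with coefficients in $\{0,\pm1\}$.

The next lemma adapts standard facts on Leontief systems and strategy
improvement~\cite{BV,Grinold}.

\begin{lemma}\label{le:flow}
Let $w$ be generic, and suppose that some policy is admissible.
\begin{enumerate}
\item[(i)] The feasible bases of~\eqref{eq:flow} correspond to the admissible
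policies: such a basis consists of the arcs of the policy and of the actions at
Max nodes. Its variables are positive.
\item[(ii)] The improving variables are the improving arcs. Entering an arc
substitutes it for the arc selected at the same node.
\item[(iii)] Exactly one admissible policy $\tau^*$ has no improving arc, and
$x^{\tau^*}$ is the greatest subsolution. At any other admissible policy, some arc
of $\tau^*$ is improving.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note a comparison principle. Let $\tau$ be admissible and $y_\bot=0$.
Suppose that each $v\in V$ has an arc $e=(v,u)$ in $\Gamma_\tau$ with
$y_v\le w_e+y_u$. Then $y\le x^\tau$. Indeed, if we follow such arcs from a node
where $y$ is finite, we cannot close a cycle, as its weight would be non-negative.
So we reach $\bot$.

(i) A feasible point has a positive action at every node. A basis has $|V|$
elements, so a feasible basis consists of one action per node and defines a policy
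$\tau$. Index these actions by their nodes. For each arc $e=(v,u)$ of
$\Gamma_\tau$ with $u\ne\bot$, we have $f_u>t^{w_e}f_v>0$. Multiplying along a
cycle shows that $\tau$ is admissible. Conversely, let $\tau$ be admissible, and
let $P_\tau$ be the corresponding $V\times V$ submatrix of $P$. All principal
minors of $I-P_\tau$ have leading term $1$, and its off-diagonal entries are
non-positive. Hence it is a non-singular M-matrix, and its inverse is
non-negative. The basis is therefore feasible.

(ii) The dual vector $X$ of this basis is non-negative for the same reason. With
$X_\bot=1$, it satisfies $X_v=\sum t^{w_e}X_u$, summed over the arcs $e=(v,u)$ of
$\Gamma_\tau$. Thus $\val X_v=\max(w_e+\val X_u)$ over the same arcs. This gives
$\val X\ge x^\tau$ by induction along paths, and $\val X\le x^\tau$ by the
comparison principle. The slack of $v$ has reduced cost $X_v>0$. A non-basic arc
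$e=(v,u)$ has reduced cost $t^{w_e}X_u-X_v$, whose sign is that
of~\eqref{eq:reduced}. The objective is bounded below, so entering an improving
arc leads to a feasible basis, which (i) identifies.

(iii) The simplex method terminates at a policy $\tau^*$ without improving arcs.
Then $x^{\tau^*}$ is a subsolution. By the comparison principle, every subsolution
is at most $x^\tau$, for every admissible $\tau$. So $x^{\tau^*}$ is the greatest
one. Now suppose that no arc of $\tau^*$ is improving at $\tau$. The comparison
principle for $\tau^*$ gives $x^\tau\le x^{\tau^*}$, hence $x^\tau=x^{\tau^*}$.
By~\eqref{eq:reduced}, $\tau=\tau^*$.
\end{proof}

\subsection{General tropical linear programs}\label{sec:general}

Let now $\LP(A,b,c)$ be an arbitrary program over $\T(G)$. It may be degenerate or
infeasible. Put $\bar A=(A\ b)$. We identify $G$ with $\{0\}\times G$ in the
lexicographically ordered group $\Z\times G$, so that $\omega=(1,0)$ exceeds every
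element of $G$. Let $h_j=-c_j$ if $j\le n$ and $c_j$ is finite, and let
$h_j=2\omega$ for the other $j\in[n+1]$.

We build an arena $\Gamma^0$. It has a Min node for each $j\in[n+1]$. For each row
$i$ of $\bar A$, with positive entries in the columns $k_1,\dots,k_p$, it has Max
nodes $(i,1),\dots,(i,p)$ and a Min node $(i,p+1)$. The arcs and their weights are
as follows:
\[
\begin{array}{lcl}
j\to\bot & h_j & \text{for } j\in[n+1],\\
j\to(i,1) & -|\bar A_{ij}| & \text{if $\bar A_{ij}$ is negative},\\
(i,r)\to k_r & |\bar A_{ik_r}| & \text{for } r\in[p],\\
(i,r)\to(i,r+1) & 0 & \text{for } r\in[p],\\
(i,p+1)\to\bot & -\omega. &
\end{array}
\]
The sink is reachable under every policy. A policy which sends each $j\in[n+1]$ to
$\bot$ leaves no cycle, so it is admissible.

We enlarge $\Gamma^0$ to an arena $\Gamma$ by adding, for each Max node $v$, a Min
node $v^\circ$ called its \emph{twin}. For each arc $e=(v,u)$, the twin has an arc
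$e^\circ=(v^\circ,u)$. No arc enters a twin. We call the arcs of $\Gamma^0$
\emph{ordinary}. Admissibility, the values $x^\tau$ on $\Gamma^0$ and the improving
ordinary arcs do not depend on the choices made at the twins.

We next perturb symbolically, as in~\cite{ABGJ}. Let
$H=\Z\times G\times\Z^{E\sqcup V}$, ordered lexicographically, with the ordinary
arcs listed first in $E\sqcup V$. Denote the unit vectors of the last factor by
$\delta_e$ and $\delta_v$. For an ordinary arc $e$, let $w_e$ be the weight above
plus $\delta_e$. Put $w_{e^\circ}=w_e+\delta_{e^\circ}$ and $\mu_v=\delta_v$. The
components of these elements in $\Z^{E\sqcup V}$ are linearly independent, so
$(w,\mu)$ is generic. The resulting flow program is the \emph{auxiliary program}
of $\LP(A,b,c)$. It is non-degenerate, it has size $O(\ell)$, and we know one of
its feasible bases.

\begin{proposition}\label{pr:decode}
Given the ordinary arcs of the optimal policy $\tau^*$, one can decide whether
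$\LP(A,b,c)$ is feasible, and find an optimal solution if it is, with polynomially
many additions, subtractions and comparisons.
\end{proposition}

\begin{proof}
Compute $x^{\tau^*}_j$ for $j\in[n+1]$, and let $y_j$ be its projection to
$\Z\times G$. The projection preserves weak inequalities, so $y$ solves the system
\begin{equation}\label{eq:system}
y_j\le h_j,\qquad
|\bar A_{ij}|+y_j\le\max\bigl(-\omega,\ \bar A^+_i\odot y\bigr)
\quad\text{whenever $\bar A_{ij}$ is negative}.
\end{equation}
Any solution of~\eqref{eq:system} in $\T(\Z\times G)$ extends to a subsolution for
the unperturbed weights: give the nodes $(i,r)$ the partial maxima, and the twins
the value $-\infty$. It remains a subsolution for the larger weights $w$. By
Lemma~\ref{le:flow}(iii), $y$ is the greatest solution of~\eqref{eq:system}.

Let $x'$ be feasible for $\LP(A,b,c)$. Put $\lambda=-(c^\top\odot x')$ if
$c^\top\odot x'$ is finite, and $\lambda=\omega$ otherwise. Then
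$\lambda\odot(x',0)$ solves~\eqref{eq:system}, whence
\begin{equation}\label{eq:lambda}
y_{n+1}\ge\lambda .
\end{equation}
Let $J$ be the set of $j$ such that $y_j$ has a non-negative component in $\Z$. If
$n+1\notin J$, the program is infeasible by~\eqref{eq:lambda}.

Suppose that $n+1\in J$. For each $j\in J$ and each negative entry $\bar A_{ij}$,
the maximum in~\eqref{eq:system} exceeds $-\omega$. So it is attained at a positive
entry $\bar A_{ik}$, and $k\in J$. Draw an arc from $j$ to $k$ of length
$|\bar A_{ij}|-|\bar A_{ik}|$. This length is at most $y_k-y_j$, so no cycle has
positive length. Let $x_k\in\T(G)$ be the maximal length of a path from $n+1$ to
$k$, or $-\infty$ if there is none. Then $x_{n+1}=0$, and $x=(x_1,\dots,x_n)$ is
feasible by construction. From $x_k\le y_k-y_{n+1}$ and $y_k\le h_k$ we get
$c^\top\odot x\le-y_{n+1}$. For any feasible $x'$, it follows
from~\eqref{eq:lambda} that $c^\top\odot x\le-\lambda$. This means
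$c^\top\odot x\le c^\top\odot x'$, because the only element of $\T(G)$ below
$-\omega$ is $-\infty$. So $x$ is optimal.
\end{proof}

\section{A combinatorial pivoting rule for mean payoff games}

The sign of a reduced cost compares two maxima over paths, which is not a convex
condition on $w$. The twins make it linear, by revealing which paths attain the
maxima. We list the twins last among the rows of the auxiliary program, in the
order of their Max nodes. The signs of the entries then determine $\Gamma$ and the
pairing of Max nodes with twins.

\begin{lemma}\label{le:twin}
At a feasible basis $\tau$ of the auxiliary program, the signs of the reduced costs
determine $T_\tau$. They also determine the sign $\varepsilon_e$ of $\ip{a^e}{w}$
for each ordinary arc $e\notin T_\tau$.
\end{lemma}

\begin{proof}
At Min nodes, $T_\tau$ coincides with $\tau$. Let $v$ be a Max node, with arcs
$e_1=(v,u_1)\in T_\tau$ and $e_2=(v,u_2)$. By~\eqref{eq:reduced},
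\[
(w_{e_2^\circ}+x^\tau_{u_2})-(w_{e_1^\circ}+x^\tau_{u_1})
=\ip{a^{e_2}}{w}+\delta_{e_2^\circ}-\delta_{e_1^\circ}.
\]
The element $\ip{a^{e_2}}{w}$ is negative, and its coordinate along $\delta_{e_2}$
is $1$. That coordinate precedes those of the twin arcs in the order of $H$. So the
right-hand side is negative. Consequently, the unused arc of $v^\circ$ is improving
if and only if $\tau$ selects $e_1^\circ$. This identifies $e_1$. Finally,
$\varepsilon_e=-1$ if $e$ leaves a Max node or is improving, and $\varepsilon_e=1$
otherwise.
\end{proof}

Let $D=O(\ell)$ be the number of ordinary arcs. A \emph{guess} is a generic vector
$\hat w\in\Z^D$, viewed as a weighting of $\Gamma^0$. For an ordinary arc $e$, the
vector $a^e$ is supported on ordinary arcs. We say that $\hat w$ \emph{agrees} at
$\tau$ if $\varepsilon_e\ip{a^e}{\hat w}>0$ for all ordinary $e\notin T_\tau$.

\begin{lemma}\label{le:agree}
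If $\hat w$ agrees at $\tau$, then $\tau$ is admissible in $\Gamma^0$ for $\hat w$,
and it has the same improving ordinary arcs for $\hat w$ as for $w$. Moreover, the
optimal policy $\hat\tau$ of $\Gamma^0$ for $\hat w$ can be computed in time
polynomial in the binary length of $\hat w$.
\end{lemma}

\begin{proof}
Let $\hat x_v$ be the $\hat w$-weight of the path from $v$ in $T_\tau$. For
$e=(v,u)$, the quantity $\hat w_e+\hat x_u-\hat x_v$ is zero on $T_\tau$ and has
sign $\varepsilon_e$ elsewhere. It is thus negative on the arcs of $\Gamma^0_\tau$
outside the tree. Every cycle contains such an arc. Hence $\tau$ is admissible for
$\hat w$, and $\hat x$ gives the maximal path weights. The first claim follows.

Apply Lemma~\ref{le:flow}(iii) to $\hat w$, with $H=\R$. The entry at $v$ of the
greatest subsolution is an integer of absolute value at most $\|\hat w\|_1$. It is
the largest $\lambda$ such that some subsolution has $y_v\ge\lambda$. For fixed
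$\lambda$ this is a system of tropical affine inequalities. So the entry is found
by binary search, using Theorems~\ref{th:agg} and~\ref{th:mpg}.
By~\eqref{eq:reduced}, $\hat\tau$ selects at each Min node the only arc which is
tight for the greatest subsolution.
\end{proof}

The guesses come from the ellipsoid method. Their number is bounded in terms of $D$
alone, even though $H$ is not archimedean.

\begin{lemma}\label{le:guess}
There are a bound $Q=O(D^3\log D)$ and a deterministic procedure with the following
properties. The procedure proposes guesses. After each guess $\hat w$, it may be
given an \emph{objection}, that is, a vector $a\in\{0,\pm1\}^D$ with
$\ip{a}{\hat w}<0$, and it then proposes another guess. The first $Q+1$ guesses
take time polynomial in $D$. If all objections satisfy $\ip{a}{w}>0$, for one
generic vector $w$ over a totally ordered abelian group, then there are at most $Q$
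objections.
\end{lemma}

\begin{proof}
Let $\mathcal A=\{a\in\{0,\pm1\}^D\mid\ip{a}{w}>0\}$. A sum of positive elements of
an ordered group is positive. So no non-trivial combination of $\mathcal A$ with
non-negative rational coefficients vanishes. By Farkas' lemma, the polyhedron
\[
\{\xi\in\R^D\mid\ip{a}{\xi}\ge1\text{ for all }a\in\mathcal A\}
\]
is non-empty. It has a vertex, since $\mathcal A$ contains each unit vector or its
opposite. By Cramer's rule, the entries of this vertex are at most $D!$ in absolute
value. Let $C$ be the cube of radius $1/D$ around it. Then $\ip{a}{\xi}\ge0$ for
all $a\in\mathcal A$ and $\xi\in C$.

Run the central-cut ellipsoid method~\cite[\S3.2]{GLS}, starting from the ball of
radius $D(D!+1)$ around $0$. At each step, let $q\in\Z^D$ be the current center,
multiplied by a common denominator. Propose
\[
\hat w_e=2^Dq_e+2^{e-1}\qquad(e\in[D]).
\]
For non-zero $a\in\{0,\pm1\}^D$ we have $0<|\sum_ea_e2^{e-1}|<2^D$. Hence $\hat w$
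is generic, and an objection $a$ satisfies $\ip{a}{q}\le0$. It therefore gives a
central cut which preserves $C$. Working with polynomially many bits, the method
multiplies the volume by at most $\exp(-1/(5D))$ at each cut. The logarithm of the
ratio between the volumes of the initial ball and of $C$ is $O(D^2\log D)$, which
gives the bound.
\end{proof}

We can now define the strategy $\phi$. It keeps a current guess $\hat w$, initially
the first guess of Lemma~\ref{le:guess}. At a non-optimal basis $\tau$, it proceeds
as follows.
\begin{enumerate}
\item If no ordinary arc is improving, it returns the first improving twin arc.
\item Otherwise, while $\hat w$ does not agree at $\tau$, it takes the first
ordinary arc $e\notin T_\tau$ with $\varepsilon_e\ip{a^e}{\hat w}<0$, submits the
objection $\varepsilon_ea^e$, and adopts the next guess.
\item It computes the optimal policy $\hat\tau$ for $\hat w$, and returns the first
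improving arc which belongs to $\hat\tau$.
\end{enumerate}
The current guess can be recomputed from the list of visited bases. The second
strategy $\psi$ first simulates, by means of $\Omega$, the run of $\phi$ from the
current basis, and so finds $\tau^*$. It then returns an improving arc of $\tau^*$,
choosing an ordinary one if possible.

To define both strategies on all non-degenerate programs, we let them return the
first improving variable whenever the signs do not have the expected form, an
instruction cannot be carried out, or the bounds of Lemma~\ref{le:guess} or of the
next theorem are exceeded. This never happens on an auxiliary program.

\begin{theorem}\label{th:main}
The pivoting strategies $\phi$ and $\psi$ are combinatorial and efficient, and
$\phi$ is local. Let $\LP(A,b,c)$ be any tropical linear program with $n$ variables
and size $\ell$, over any totally ordered abelian group $G$. Start the tropical
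simplex method at any feasible basis of its auxiliary program.
\begin{enumerate}
\item[(a)] With $\phi$, the optimal basis is reached after $O(n\ell^3\log\ell)$
pivots.
\item[(b)] With $\psi$, the method follows a shortest path to the optimal basis.
The ordinary arcs of that basis are in place after at most $n+1$ pivots.
\end{enumerate}
In both cases, $\LP(A,b,c)$ is solved with a number of bit operations, and of
additions, subtractions and comparisons in $G$, which is polynomial in $\ell$. In
particular, a combinatorial simplex algorithm solves all tropical linear programs
over $\T(\R)$ in strongly polynomial time.
\end{theorem}

\begin{proof}
The strategy $\phi$ is local by Lemma~\ref{le:twin}. Each objection satisfies
$\ip{\varepsilon_ea^e}{w}>0$. By Lemma~\ref{le:guess}, at most $Q+1$ guesses occur
during the whole run. In particular, Step~2 terminates.

In Step~3, the guess agrees at $\tau$ and some ordinary arc is improving. By
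Lemma~\ref{le:agree}, $\tau$ is admissible and not optimal in $\Gamma^0$ for
$\hat w$. By Lemma~\ref{le:flow}(iii), some arc of $\hat\tau$ is improving for
$\hat w$, and hence for $w$. So Step~3 can be carried out. The pivot reduces by one
the number of nodes of $\Gamma^0$ at which $\tau$ and $\hat\tau$ differ. The only
Min nodes of $\Gamma^0$ which can have a choice are $1,\dots,n+1$. Therefore each
guess is used for at most $n+1$ pivots.

Once no ordinary arc is improving, this remains so. Each twin then pivots at most
once, since the values at the heads of its arcs no longer change. The total number
of pivots is at most $(n+1)(Q+1)+\ell$, which proves~(a). The strategy $\phi$ is
efficient by Lemmas~\ref{le:agree} and~\ref{le:guess}, and then so is $\psi$,
by~(a).

By Lemma~\ref{le:flow}(iii), $\psi$ always finds an arc. Each of its pivots reduces
by one the number of nodes at which the policy differs from $\tau^*$. Adjacent
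bases differ at one node, so no path is shorter. The same lemma, applied to
$\Gamma^0$, shows that an ordinary arc of $\tau^*$ is improving as long as the two
policies differ on $\Gamma^0$. This proves~(b).

Finally, a call to $\Omega$ is an assignment problem of order $O(\ell)$ over $H$.
An operation in $H$ amounts to one operation in $G$ and $O(\ell)$ operations on
integers. The solution of $\LP(A,b,c)$ is recovered by
Proposition~\ref{pr:decode}. Besides comparisons, the input undergoes only
polynomially many additions and subtractions. So for rational input all
intermediate numbers have polynomial length.
\end{proof}

\begin{corollary}\label{cor:main}
Consider a mean payoff game with $n$ states for Player Min and $\ell$ moves. The
tropical simplex method decides in strongly polynomial time whether a given state
is winning. It needs $O(n\ell^3\log\ell)$ pivots with the local strategy $\phi$,
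and at most $n+1$ pivots with the strategy $\psi$.
\end{corollary}

\begin{proof}
Take the system of Theorem~\ref{th:agg}. If a variable occurs on both sides of an
inequality, delete its term on the left when that term is at most the one on the
right, and delete its term on the right otherwise. This gives an equivalent program
$\LP(A',b',c')$ of size $O(\ell)$, where all entries of $c'$ are $-\infty$. Apply
Theorem~\ref{th:main} and Proposition~\ref{pr:decode}.
\end{proof}

\section{Concluding remarks}

The strongest statement one could hope for is that a single efficient combinatorial
rule is polynomial on \emph{every} non-degenerate tropical linear program, from
every feasible basis and without reformulation. We have not proved this.
Theorem~\ref{th:main}, like the main theorem of~\cite{ABGJ}, passes through an
auxiliary program, and Theorem~\ref{th:origin} starts at the origin and reads the
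entries. Two obstacles remain.

The first one is geometric. We do not know whether the graphs of all non-degenerate
tropical polytopes have polynomial diameter. Proposition~\ref{pr:path} gives the
bound $2m$ when the constant terms are positive.

The second one is that the signs of all minors need not impose convex conditions on
the moduli. Let $S$ be a cyclic permutation matrix of order $3$, and consider
$I-t^\alpha S-t^\beta S^{-1}$. Up to sign, its minors of order two are
$1-t^{\alpha+\beta}$, $t^\alpha+t^{2\beta}$ and $t^\beta+t^{2\alpha}$. Its
determinant is $1-t^{3\alpha}-t^{3\beta}-3t^{\alpha+\beta}$. All signs are the same
for $(\alpha,\beta)=(1,-2)$ and for $(-2,1)$, but the determinant has the opposite
sign at the midpoint. So Lemma~\ref{le:guess} cannot be applied to an arbitrary
matrix without a device such as the twins.

\begin{thebibliography}{99}

\bibitem{AGG} M.~Akian, S.~Gaubert and A.~Guterman, \emph{Tropical polyhedra are
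equivalent to mean payoff games}, Internat. J. Algebra Comput. 22 (2012).

\bibitem{ABG} X.~Allamigeon, P.~Benchimol and S.~Gaubert, \emph{The tropical
shadow-vertex algorithm solves mean payoff games in polynomial time on average},
ICALP 2014, arXiv:1406.5433.

\bibitem{ABGJ} X.~Allamigeon, P.~Benchimol, S.~Gaubert and M.~Joswig,
\emph{Combinatorial simplex algorithms can solve mean payoff games}, SIAM J. Optim.
24 (2014), arXiv:1309.5925.

\bibitem{Tropicalizing} X.~Allamigeon, P.~Benchimol, S.~Gaubert and M.~Joswig,
\emph{Tropicalizing the simplex algorithm}, SIAM J. Discrete Math. 29 (2015),
arXiv:1308.0454.

\bibitem{BV} H.~Bj\"orklund and S.~Vorobyov, \emph{A combinatorial strongly
subexponential strategy improvement algorithm for mean payoff games}, Discrete
Appl. Math. 155 (2007).

\bibitem{Comin} C.~Comin, \emph{Explicit strongly polynomial bounds for mean-payoff
and parity games}, arXiv:2612.09645.

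\bibitem{DLMM} Y.~Disser, G.~Loho, M.~Maat and N.~Mosis, \emph{Lower bounds for
ranking-based pivot rules}, STACS 2026.

\bibitem{Fearnley} J.~Fearnley, \emph{How OpenAI solved the $L_\infty$-norm
contraction problem in polynomial time}, arXiv:2612.02217.

\bibitem{USO} \emph{Finding the sink of an acyclic unique sink orientation takes
superpolynomial time}, arXiv:2612.37748.

\bibitem{FT} A.~Frank and \'E.~Tardos, \emph{An application of simultaneous
diophantine approximation in combinatorial optimization}, Combinatorica 7 (1987).

\bibitem{GT} A.~J. Goldman and A.~W. Tucker, \emph{Theory of linear programming},
in Linear Inequalities and Related Systems, Princeton University Press, 1956.

\bibitem{Grinold} R.~C. Grinold, \emph{The Hirsch conjecture in Leontief
substitution systems}, SIAM J. Appl. Math. 21 (1971).

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver, \emph{Geometric
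Algorithms and Combinatorial Optimization}, Springer, 1988.

\bibitem{KK} V.~Kaibel and K.~Kukharenko, \emph{Rock extensions with linear
diameters}, SIAM J. Discrete Math. 38 (2024).

\bibitem{Loho} G.~Loho, \emph{Abstract tropical linear programming},
arXiv:1612.01890.

\bibitem{MT} W.~Maass and G.~Tur\'an, \emph{How fast can a threshold gate learn?},
in Computational Learning Theory and Natural Learning Systems, vol.~I, MIT Press,
1994.

\bibitem{Quasi} OpenAI, \emph{Deterministic quasipolynomial-time mean-payoff
games}, preprint, 2026.

\bibitem{OpenAI} OpenAI, \emph{Strongly polynomial linear programming}, preprint,
2026.

\bibitem{Hirsch} OpenAI, preprint disproving the polynomial Hirsch conjecture,
2026; cited after~\cite{USO}.

\bibitem{Santos} F.~Santos, \emph{A counterexample to the Hirsch conjecture}, Ann.
of Math. 176 (2012).

\bibitem{Schewe} S.~Schewe, \emph{From parity and payoff games to linear
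programming}, MFCS 2009.

\bibitem{SF} A.~Soleymani and G.~Farina, \emph{A quasipolynomial algorithm for
$\ell_\infty$ contractions}, arXiv:2610.30122.

\end{thebibliography}
\end{document}
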